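\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dint}{\,{\rm d}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\bdelta}{{\boldsymbol{\delta}}}
\newcommand{\bgamma}{{\boldsymbol{\gamma}}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short proof of the critical behavior of inhomogeneous\\
Curie-Weiss models and annealed Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

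\begin{abstract}
We consider the rank-1 inhomogeneous Curie-Weiss model and the annealed Ising model on the
generalized random graph. Dommers, Giardin\`a, Giberti, van der Hofstad and Prioriello
determined their critical exponents and the non-Gaussian limit law of the total spin at
criticality. We give short proofs of both theorems under the original hypotheses.

The four exponents follow from an exact equation of state and one moment estimate. The limit
law follows from a weak law of large numbers for independent spins, applied at each value of an
auxiliary field. The same arguments give the low-temperature susceptibility exponent and the
limit law at the boundary value $\tau=5$ of the power-law exponent.
\end{abstract}

\section{Introduction}

Near a continuous phase transition, the singularities of thermodynamic quantities are expected
to depend on only a few features of the system, which determine its {\em universality class}.
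For ferromagnets on random networks, the physics literature \cite{DGM,LVVZ} singled out the tail
of the degree distribution. A finite fourth moment should give the Curie-Weiss exponents, whereas
a power law with exponent $\tau\in(3,5)$ should give exponents that vary with $\tau$. For the
{\em quenched} Ising model, this was established in \cite{DGH}.

In the {\em annealed} model, the Boltzmann weight is averaged over the graph before it is
normalized. On the generalized random graph, its thermodynamic limit was computed in
\cite{GGHP}. From that solution, Dommers, Giardin\`a, Giberti, van der Hofstad and Prioriello
\cite{DGGHP} derived the critical exponents $\bbeta,\bdelta,\bgamma,\bgamma'$. They also found
the limit law of the total spin at criticality, which generalizes the classical result for the
Curie-Weiss model \cite{SG,EN}. The exponents $\bbeta$ and $\bdelta$ were later obtained for
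classes of continuous spins in \cite{DKS}.

In this paper we reprove the two main theorems of \cite{DGGHP}. For the exponents, we use the
mean-field equation to express both the distance to the critical point and the denominator of
the susceptibility as expectations of {\em positive} functions of the weight. No cancellation is
then left to control, and orders of magnitude suffice. A formula of the same kind appears in the
work of Janson and Riordan \cite[(6.21)]{JR} on component sizes in rank-1 random graphs.

For the limit law, we use the Hubbard-Stratonovich transformation, as \cite{DGGHP} does, but we
read it as a representation of the spins as a {\em mixture of product measures}. This point of
view is well known for the homogeneous model \cite{Pap,LST}. Barhoumi-Andr\'eani, Butzek and
Eichelsbacher \cite{BBE} derive the critical Curie-Weiss fluctuations from it, and Deb and
Mukherjee \cite{DM} use it to compare Ising models on nearly regular graphs with the Curie-Weiss
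model. In the present setting, it lets us treat the total spin and the difference between the
two models in one step, with means and variances only.

\section{Model definitions and results}

\subsection{Inhomogeneous Curie-Weiss model and annealed Ising model}

Let $(w_i)_{i\in[N]}$ be positive weights on $[N]=\{1,\dots,N\}$, which may depend on $N$. Put
$\ell_N=\sum_i w_i$ and $q_{ij}=w_iw_j/\ell_N$. For $\sigma\in\{-1,1\}^N$, the total spin is
$S_N=\sum_i\sigma_i$. Both models, at inverse temperature $\beta>0$ and external field $B\ge0$,
are probability measures of the form
\begin{equation}\label{eq-P}
P_N(\sigma)\propto\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+BS_N\Big).
\end{equation}
We write $P_N(F)$ for the expectation of $F$, and likewise for other measures.

\begin{definition}[The two models]
The rank-1 inhomogeneous Curie-Weiss model is \eqref{eq-P} with $J_{ij}=\beta q_{ij}$.
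The generalized random graph has independent edge indicators $I_{ij}$, $i<j$, with means
$q_{ij}/(1+q_{ij})$. The annealed Ising model on this graph gives $\sigma$ a probability
proportional to the expectation of $\exp(\beta\sum_{i<j}I_{ij}\sigma_i\sigma_j+BS_N)$.
\end{definition}

By independence, the last expectation is proportional to
$\e^{BS_N}\prod_{i<j}(1+q_{ij}\e^{\beta\sigma_i\sigma_j})$. Hence the annealed model is
\eqref{eq-P} with
\begin{equation}\label{eq-J}
J_{ij}=\tfrac12\log(1+q_{ij}\e^{\beta})-\tfrac12\log(1+q_{ij}\e^{-\beta}).
\end{equation}
To treat the models together, we set $\theta=\theta(\beta)=\beta$ for the Curie-Weiss model and
$\theta=\sinh\beta$ for the annealed model.

\subsection{Assumptions on the vertex weights}

Let $W_N$ be the weight of a uniformly chosen vertex. The hypotheses are those of \cite{DGGHP}.
The first is in force throughout the paper.

\begin{cond}[Weight regularity]\label{cond-reg}
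As $N\to\infty$, $W_N$ converges in distribution to a random variable $W$ with $\E[W]>0$, and
$\E[W_N^2]\to\E[W^2]<\infty$.
\end{cond}

In particular, $(W_N^2)_{N\ge1}$ is uniformly integrable and $\E[W_N]\to\E[W]$. We write
\[
m_1=\E[W],\qquad m_2=\E[W^2],\qquad \nu=m_2/m_1,\qquad \nu_N=\E[W_N^2]/\E[W_N],
\]
and define $\beta_c$ and $\beta_{c,N}$ by $\theta(\beta_c)=1/\nu$ and
$\theta(\beta_{c,N})=1/\nu_N$. The next two conditions serve for the exponents and for the limit
law, respectively.

\begin{cond}[Tail of $W$]\label{cond-tail}
One of the following holds:
\begin{enumerate}[(i)]
\item $\E[W^4]<\infty$;
\item for some $\tau\in(3,5]$, $C_W>c_W>0$ and $w_0>1$, and all $w>w_0$,
\[
c_Ww^{1-\tau}\le\prob(W>w)\le C_Ww^{1-\tau}.
\]
\end{enumerate}
\end{cond}

\begin{cond}[Tail of $W_N$]\label{cond-det}
One of the following holds:
\begin{enumerate}[(i)]
\item $\E[W_N^4]\to\E[W^4]<\infty$;
\item $w_i=c_w(N/i)^{1/(\tau-1)}$ for some $c_w>0$ and $\tau\in(3,5)$.
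\end{enumerate}
\end{cond}

\subsection{Thermodynamic quantities}

The finite-volume magnetization and susceptibility are $M_N=P_N(S_N/N)$ and
$\chi_N=\partial M_N/\partial B$. Their limits are given by \cite[Theorem 1.1]{GGHP}, which is
also the starting point of \cite{DGGHP}. That theorem is formulated for the annealed model, so we
include a proof for both models in Section~\ref{sec-limit}.

\begin{theorem}[Thermodynamic limit \cite{GGHP}]\label{thm-limit}
For $\beta,B>0$, the limits $M=\lim_NM_N$ and $\chi=\lim_N\chi_N$ exist, and
\[
M(\beta,B)=\E[\tanh(hW+B)],\qquad \chi(\beta,B)=\frac{\partial}{\partial B}M(\beta,B),
\]
where $h=h(\beta,B)$ is the unique positive solution of
\begin{equation}\label{eq-fix}
\frac{m_1}{\theta}\,h=\E[W\tanh(hW+B)].
\end{equation}
\end{theorem}

Below, $0^+$ denotes the limit $B\searrow0$, and $\asymp$ means that the ratio of the two sides
stays between two positive constants in the limit considered.

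\begin{definition}[Critical exponents]
The exponents $\bbeta,\bdelta,\bgamma,\bgamma'$ are specified by
\begin{align*}
M(\beta,0^+)&\asymp(\beta-\beta_c)^{\bbeta}\quad(\beta\searrow\beta_c),&
M(\beta_c,B)&\asymp B^{1/\bdelta}\quad(B\searrow0),\\
\chi(\beta,0^+)&\asymp(\beta_c-\beta)^{-\bgamma}\quad(\beta\nearrow\beta_c),&
\chi(\beta,0^+)&\asymp(\beta-\beta_c)^{-\bgamma'}\quad(\beta\searrow\beta_c).
\end{align*}
\end{definition}

\subsection{Main results}

The following three statements are due to \cite{DGGHP}, except that $\bgamma'$ is not determined
there for $\tau=5$.

\begin{theorem}[Critical exponents]\label{thm-exp}
Assume Conditions \ref{cond-reg} and \ref{cond-tail}. In both models the exponents exist and
take the values
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc}
 & $\tau\in(3,5)$ & $\E[W^4]<\infty$\\ \hline
$\bbeta$ & $1/(\tau-3)$ & $1/2$\\
$\bdelta$ & $\tau-2$ & $3$\\
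$\bgamma=\bgamma'$ & $1$ & $1$
\end{tabular}
\end{center}
When $\tau=5$, we have $\bgamma=\bgamma'=1$, while $\bbeta=1/2$ and $\bdelta=3$ hold with
logarithmic corrections:
\begin{equation}\label{eq-log}
M(\beta,0^+)\asymp\Big(\frac{\beta-\beta_c}{\log(1/(\beta-\beta_c))}\Big)^{1/2},\qquad
M(\beta_c,B)\asymp\Big(\frac{B}{\log(1/B)}\Big)^{1/3}.
\end{equation}
\end{theorem}

\begin{corollary}[Joint scaling]\label{cor-joint}
Under the same conditions, $M(\beta,B)\asymp(\beta-\beta_c)^{\bbeta}+B^{1/\bdelta}$ as
$(\beta,B)\to(\beta_c,0)$ with $\beta\ge\beta_c$ and $B>0$. When $\tau=5$, the two terms are
replaced by the right-hand sides in \eqref{eq-log}.
\end{corollary}

To state the limit law, let $\Phi(y)=\frac12y^2-\log\cosh y$.

\begin{theorem}[Non-classical limit theorem at criticality]\label{thm-law}
Assume Conditions \ref{cond-reg} and \ref{cond-det}, and let $\bdelta$ be as in
Theorem~\ref{thm-exp}. In both models, at $\beta=\beta_{c,N}$ and $B=0$, the law of
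$S_N/N^{\bdelta/(\bdelta+1)}$ under $P_N$ converges weakly to the law with density proportional
to $\e^{-f(x)}$, where
\begin{equation}\label{eq-f}
f(x)=\begin{cases}
\dfrac{\E[W^4]}{12\,\E[W]^4}\,x^4&\text{under Condition \ref{cond-det}(i)},\\[3mm]
\displaystyle\sum_{i\ge1}\Phi\Big(\frac{\tau-2}{\tau-1}\,x\,i^{-1/(\tau-1)}\Big)
&\text{under Condition \ref{cond-det}(ii)}.
\end{cases}
\end{equation}
\end{theorem}

\subsection{Discussion}

\paragraph{Critical exponents.}
In \cite{DGGHP}, $\bbeta$ and $\bdelta$ come from separate upper and lower Taylor bounds on
\eqref{eq-fix}, with truncated moments and error terms. The exponent $\bgamma'$ takes two further
arguments, one for each part of Condition~\ref{cond-tail}. These have to track constants,
because the denominator of $\chi$ is handled as a difference of two terms of the same order.
Here all of this is replaced by the identities \eqref{eq-state} and \eqref{eq-D0}, together with
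Lemma~\ref{lem-moment}. The positivity of the integrand in \eqref{eq-D0} also enters
\cite{DGGHP}, near the end of the proof, in a comparison of two explicit integrals.

\paragraph{Limit law.}
The proof in \cite{DGGHP} expands a moment generating function for the Curie-Weiss model, with a
different dominating function for each part of Condition~\ref{cond-det}. It reaches the annealed
model through a second-order expansion of \eqref{eq-J} and the analysis of a second moment
generating function. We need neither generating function, and only a first-order bound on
\eqref{eq-J}. Domination comes from the monotonicity of $\Phi(y)/y^2$ in both cases. We keep
from \cite{DGGHP} the expression of the exponent through $\Phi$, and the termwise limit in case
(ii) of Lemma~\ref{lem-f}.

\paragraph{Organisation of this paper.}
Section~\ref{sec-exp} proves Theorem~\ref{thm-exp} and Corollary~\ref{cor-joint}.
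Section~\ref{sec-law}, which can be read independently, proves Theorem~\ref{thm-law}.
Section~\ref{sec-limit} rederives the known Theorem~\ref{thm-limit}.

\section{Critical exponents: proof of Theorem \ref{thm-exp}}\label{sec-exp}

We measure the distance to the critical point by $t=1-1/(\theta\nu)$. It has the sign of
$\beta-\beta_c$, and $t\sim\nu\theta'(\beta_c)(\beta-\beta_c)$ as $\beta\to\beta_c$. We first
rewrite \eqref{eq-fix} in terms of $t$, and then read off the exponents.

\subsection{Equation of state}\label{sec-state}

Let $B>0$. Since $m_1/\theta=(1-t)m_2$, equation \eqref{eq-fix} says that $h$ is a zero of
\[
\Gamma(u)=(1-t)m_2u-\E[W\tanh(uW+B)].
\]
This function is convex on $[0,\infty)$, and $\Gamma(0)<0<\Gamma(\theta)$. So it has exactly one
positive zero $h$, with $h<\theta$ and
\begin{equation}\label{eq-D}
D:=\Gamma'(h)=(1-t)m_2-\E[W^2\sech^2(hW+B)]>0.
\end{equation}
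As $m_2<\infty$, $\Gamma$ is continuously differentiable in $(u,B)$. The implicit function theorem
gives
\begin{equation}\label{eq-dh}
\partial h/\partial B=\E[W\sech^2(hW+B)]/D>0.
\end{equation}
In particular, $h_0=\lim_{B\searrow0}h$ exists. Now define
\[
K(u)=\E[W^2g_1(uW)],\qquad g_1(y)=1-\frac{\tanh y}{y},\qquad g_1(0)=0.
\]
The function $g_1$ increases strictly from $0$ to $1$, and $g_1(y)\sim y^2/3$ as $y\to0$. Thus
$K$ is continuous and strictly increasing on $[0,\infty)$, with $K(0)=0$.

\begin{lemma}[Equation of state]\label{lem-state}
For $\beta,B>0$, there is a number $b$ such that
\begin{equation}\label{eq-state}
hK(h)=m_2th+bB,\qquad \E[W\sech^2(\theta W+B)]\le b\le m_1.
\end{equation}
If $t\le0$, then $h_0=0$. If $t>0$, then $h_0>0$ and $K(h_0)=m_2t$.
\end{lemma}

\begin{proof}
We have $hK(h)=m_2h-\E[W\tanh(hW)]$. Subtracting $\Gamma(h)=0$ gives the identity, with
$bB=\E[W(\tanh(hW+B)-\tanh(hW))]$. The bounds on $b$ follow from the mean value theorem and
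$h<\theta$. Letting $B\searrow0$ yields $h_0K(h_0)=m_2th_0$. For $t\le0$ this forces $h_0=0$. For
$t>0$, \eqref{eq-state} gives $K(h)\ge m_2t$ for all $B>0$, so $h_0>0$ and we may divide by it.
\end{proof}

Since $M(\beta,0^+)=\E[\tanh(h_0W)]$, the lemma confirms that spontaneous magnetization sets in
at $\beta_c$. The tail of $W$ enters only through the next estimate. Put
\[
\kappa(u)=u^{\bdelta-1},\qquad\text{except that}\quad\kappa(u)=u^2\log(1/u)\quad\text{when }\tau=5,
\]
where $\bdelta$ is the number listed in Theorem~\ref{thm-exp}.

\begin{lemma}[Moment estimate]\label{lem-moment}
Assume Condition \ref{cond-tail}. Let $g\ge0$ be bounded and continuous on $[0,\infty)$, with
$cy^2\le g(y)\le Cy^2$ on $[0,1]$ for some $c,C>0$. Then $\E[W^2g(uW)]\asymp\kappa(u)$ as
$u\searrow0$.
\end{lemma}

\begin{proof}
In case (i), enlarge $C$ so that $g(y)\le Cy^2$ for all $y$. The expectation then lies between
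$cu^2\E[W^4\mathbf 1_{\{W\le1/u\}}]$ and $Cu^2\E[W^4]$, which are both of order $u^2$.

In case (ii), fix $L>w_0$ with $C_WL^{1-\tau}\le c_W/2$. Then the events
$A_k=\{L^k<W\le L^{k+1}\}$ satisfy $\prob(A_k)\asymp L^{k(1-\tau)}$, uniformly in $k\ge1$. Choose
$n$ with $L^n\le1/u<L^{n+1}$. On $A_1,\dots,A_{n-1}$ we have $uW\le1$, so their contribution to
the expectation is of order
\[
u^2\sum_{k=1}^{n-1}L^{k(5-\tau)}\asymp\kappa(u).
\]
The event $\{W\le L\}$ contributes $O(u^2)$, and the $A_k$ with $k\ge n$ contribute
$O(\sum_{k\ge n}L^{k(3-\tau)})=O(u^{\tau-3})$. Both of these contributions are nonnegative and
$O(\kappa(u))$.
\end{proof}

\subsection{Magnetization: critical exponents $\bbeta$ and $\bdelta$}

Let $(\beta,B)\to(\beta_c,0)$ with $\beta\ge\beta_c$ and $B>0$. By \eqref{eq-state}, $b\asymp1$ and
$hK(h)\to0$, so that $h\to0$. Lemma~\ref{lem-moment} for $g_1$ turns \eqref{eq-state} into
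\begin{equation}\label{eq-balance}
\kappa(h)\asymp t+B/h.
\end{equation}
In particular $B/h\to0$. Hence $M/h=\E[\tanh(hW+B)]/h\to m_1$ by dominated convergence.

It remains to solve \eqref{eq-balance} for $h$. For $p>0$, let $\varphi_p(y)=y^{1/p}$, or
$\varphi_p(y)=(y/\log(1/y))^{1/p}$ when $\tau=5$, with $\varphi_p(0)=0$. Near $0$ these functions
are increasing, $\varphi_p(cy)\asymp\varphi_p(y)$ for each $c>0$, and
\[
\varphi_{\bdelta-1}(\kappa(h))\asymp h\asymp\varphi_{\bdelta}(h\kappa(h)).
\]
By \eqref{eq-balance}, the ratios $t/\kappa(h)$ and $B/(h\kappa(h))$ are bounded above, and the
larger one is bounded away from zero. The same is therefore true of $\varphi_{\bdelta-1}(t)/h$ and
$\varphi_{\bdelta}(B)/h$. We conclude that
\[
M(\beta,B)\asymp h\asymp\varphi_{\bdelta-1}(\beta-\beta_c)+\varphi_{\bdelta}(B).
\]
The listed values satisfy $\bbeta=1/(\bdelta-1)$, so this is Corollary~\ref{cor-joint}. Letting
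$B\searrow0$, or setting $\beta=\beta_c$, gives the claims on $M$ in Theorem~\ref{thm-exp},
including \eqref{eq-log}. \qed

\subsection{Susceptibility: critical exponents $\bgamma$ and $\bgamma'$}

By Theorem~\ref{thm-limit} and \eqref{eq-dh},
\begin{equation}\label{eq-chi}
\chi(\beta,B)=\E[\sech^2(hW+B)]+\frac{\E[W\sech^2(hW+B)]^2}{D}.
\end{equation}
By \eqref{eq-D}, as $B\searrow0$, the denominator tends to $D_0=\E[W^2\tanh^2(h_0W)]-m_2t$.

If $\beta<\beta_c$, then $h_0=0$, and so $\chi(\beta,0^+)=1+m_1^2/(m_2|t|)$. This gives
$\bgamma=1$, under Condition~\ref{cond-reg} alone.

If $\beta>\beta_c$, we substitute $m_2t=K(h_0)$ and obtain
\begin{equation}\label{eq-D0}
D_0=\E[W^2g_2(h_0W)],\qquad g_2(y)=\tanh^2y-g_1(y)=\frac{\sinh(2y)-2y}{2y\cosh^2y}.
\end{equation}
The function $g_2$ is bounded, it is positive for $y>0$, and $g_2(y)\sim2y^2/3$ as $y\to0$. As
$\beta\searrow\beta_c$ we have $h_0\to0$, and Lemma~\ref{lem-moment} for $g_2$ and $g_1$ gives
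\[
D_0\asymp\kappa(h_0)\asymp K(h_0)=m_2t.
\]
The two expectations in \eqref{eq-chi}, taken at $B=0^+$, tend to $1$ and $m_1$. Hence
$\chi(\beta,0^+)\asymp1/t$, that is, $\bgamma'=1$. This completes the proof of
Theorem~\ref{thm-exp}. \qed

\section{Non-classical limit theorem: proof of Theorem \ref{thm-law}}\label{sec-law}

We write $P_N$ as a mixture of product measures, reweighted by a bounded factor
(Lemma~\ref{lem-mix}). Under each product measure, the rescaled total spin converges to the
rescaled mixing parameter, and the factor converges to $1$ (Lemma~\ref{lem-lln}). The limit law is
therefore the limit of the mixing law (Lemma~\ref{lem-f}).

\subsection{Rewrite as a mixture of product measures}

For $u\in\R$, let $\mu_u$ be the law of independent spins $\sigma_i$ with means $\tanh(uw_i+B)$.
Set
\[
G_N(u)=\frac{\ell_Nu^2}{2\theta}-\sum_i\log\cosh(uw_i+B),\qquad
R_N=\sum_{i<j}\Delta_{ij}\sigma_i\sigma_j,\qquad \Delta_{ij}=J_{ij}-\theta q_{ij}.
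\]
Also let $v_i=w_i^2/\ell_N$, so that $\sum_iv_i=\nu_N$ and $q_{ij}^2=v_iv_j$.

\begin{lemma}[Mixture representation]\label{lem-mix}
For every function $F$ of the spins,
\begin{equation}\label{eq-mix}
P_N(F)=\frac{\int_\R\mu_u(F\e^{R_N})\,\e^{-G_N(u)}\dint u}
{\int_\R\mu_u(\e^{R_N})\,\e^{-G_N(u)}\dint u}.
\end{equation}
Moreover $|\Delta_{ij}|\le\e^{2\beta}v_iv_j$, and hence $|R_N|\le\e^{2\beta}\nu_N^2$.
\end{lemma}

\begin{proof}
Let $T=\sum_iw_i\sigma_i$. Up to an additive constant, the exponent in \eqref{eq-P} equals
$R_N+\theta T^2/(2\ell_N)+BS_N$. Then \eqref{eq-mix} follows from
\[
\e^{\theta T^2/(2\ell_N)}\propto\int_\R\e^{uT-\ell_Nu^2/(2\theta)}\dint u,\qquad
\e^{uT+BS_N}=\mu_u(\sigma)\prod_i2\cosh(uw_i+B).
\]
In the Curie-Weiss model $\Delta_{ij}=0$. In the annealed model, apply $|\log(1+y)-y|\le y^2$,
valid for $y\ge0$, to both terms of \eqref{eq-J}.
\end{proof}

\subsection{Convergence of the total spin and of the mixing density}

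In the rest of this section $B=0$, and we put $s_N=N^{\bdelta/(\bdelta+1)}$ and
$\varepsilon_N=s_N/\ell_N$. The next lemma uses only that $N/s_N^2\to0$ and $\varepsilon_N\to0$,
which hold because $\bdelta>1$.

\begin{lemma}[Weak law of large numbers]\label{lem-lln}
Fix $x\in\R$, and let $\beta$ stay bounded as $N\to\infty$. Under $\mu_{\varepsilon_Nx}$, we have
$S_N/s_N\to x$ and $R_N\to0$ in probability.
\end{lemma}

\begin{proof}
The variance of $S_N/s_N$ is at most $N/s_N^2\to0$. Its mean is
$s_N^{-1}\sum_i\tanh(\varepsilon_Nxw_i)$. Since $|\tanh y-y|\le y^2$, this differs from $x$ by at
most $\varepsilon_N\nu_Nx^2\to0$. The first claim follows by Chebyshev's inequality.

Next, $|R_N|\le\sum_i|\sum_{j>i}\Delta_{ij}\sigma_j|$. Each inner sum has independent terms, and we
bound its first absolute moment by its absolute mean plus its standard deviation. This gives
\[
\mu_{\varepsilon_Nx}(|R_N|)\le\e^{2\beta}\nu_N
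\Big[\sum_jv_j|\tanh(\varepsilon_Nxw_j)|+\Big(\sum_jv_j^2\Big)^{1/2}\Big].
\]
Fix $L>0$. The indices with $w_j\le L$ contribute at most $\nu_N\varepsilon_N|x|L$ and
$\nu_NL^2/\ell_N$ to the two sums, and both bounds tend to $0$. The other indices contribute at
most $\eta_L$ and $\eta_L^2$, where
$\eta_L=\sup_N\E[W_N^2\mathbf 1_{\{W_N>L\}}]/\E[W_N]$. By uniform integrability, $\eta_L\to0$ as
$L\to\infty$.
\end{proof}

At $\beta=\beta_{c,N}$ we have $\ell_N/\theta=\sum_iw_i^2$, and therefore
\begin{equation}\label{eq-fN}
G_N(\varepsilon_Nx)=\sum_i\Phi(\varepsilon_Nw_ix)=:f_N(x).
\end{equation}
Since $\Phi''=\tanh^2$, Taylor's formula reads $\Phi(y)=y^2\int_0^1(1-r)\tanh^2(ry)\dint r$.
Hence $\Phi(y)/y^2$ increases with $|y|$. Also, $\Phi(y)=y^4\rho(y)$ with $\rho$ continuous and
$0<\rho\le\rho(0)=1/12$.

\begin{lemma}[Convergence of the mixing density]\label{lem-f}
Under Condition \ref{cond-det}, $f_N(x)\to f(x)<\infty$ for every $x$. Moreover, there is $c>0$
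such that $f_N(x)\ge c(x^2-1)$ for all $N$ and $x$.
\end{lemma}

\begin{proof}
In case (i),
\[
f_N(x)=\frac{x^4}{\E[W_N]^4}\,\E[W_N^4\rho(\varepsilon_NW_Nx)].
\]
Here $(W_N^4)_{N\ge1}$ is uniformly integrable, while $\rho(\varepsilon_NW_Nx)$ is bounded and tends
to $1/12$ in probability. So $f_N(x)\to f(x)$.

In case (ii), $\varepsilon_Nw_i=(c_w/\E[W_N])\,i^{-1/(\tau-1)}$, and the Riemann sum $\E[W_N]/c_w$
tends to $\int_0^1y^{-1/(\tau-1)}\dint y=(\tau-1)/(\tau-2)$. Thus \eqref{eq-fN} converges term by
term to \eqref{eq-f}. Its $i$th term is $O(i^{-4/(\tau-1)})$ uniformly in $N$, which is summable
as $\tau<5$. So again $f_N(x)\to f(x)$.

In both cases $f_N(1)>0$ and $f(1)>0$, whence $c=\inf_Nf_N(1)>0$. The monotonicity of
$\Phi(y)/y^2$ gives $f_N(x)\ge x^2f_N(1)\ge cx^2$ for $|x|\ge1$, and $f_N\ge0$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm-law}}\label{sec-final}

Let $F:\R\to\R$ be bounded and continuous. Substituting $u=\varepsilon_Nx$ in \eqref{eq-mix} gives
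\[
P_N\big(F(S_N/s_N)\big)=
\frac{\int_\R\mu_{\varepsilon_Nx}\big(F(S_N/s_N)\e^{R_N}\big)\,\e^{-f_N(x)}\dint x}
{\int_\R\mu_{\varepsilon_Nx}\big(\e^{R_N}\big)\,\e^{-f_N(x)}\dint x}.
\]
By Lemma~\ref{lem-mix}, the two inner expectations are bounded uniformly in $N$ and $x$. By
Lemma~\ref{lem-lln} and bounded convergence, they tend to $F(x)$ and $1$ for each $x$. By
Lemma~\ref{lem-f} and dominated convergence, the ratio tends to
$\int_\R F(x)\e^{-f(x)}\dint x\big/\int_\R\e^{-f(x)}\dint x$. \qed

\subsection{Tails, scaling window and the boundary case}

The first two remarks recover further statements of \cite{DGGHP}. The third treats a case not
covered there.

\begin{remark}[Tail of the limit law]\upshape
In case (ii), let $a=(\tau-2)/(\tau-1)$ and $\Psi(y)=\Phi(y^{-1/(\tau-1)})$. This function is
decreasing, and it is integrable on $(0,\infty)$ because $\Phi(y)\le\min(y^2,y^4)$. For $x>0$ we
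have $f(x)=\sum_{i\ge1}\Psi(i/(ax)^{\tau-1})$. Comparing the sum with an integral gives
$f(x)/x^{\tau-1}\to a^{\tau-1}\int_0^\infty\Psi(y)\dint y$ as $x\to\infty$.
\end{remark}

\begin{remark}[Scaling window]\upshape
Let $\beta=\beta_{c,N}+\lambda N/s_N^2$ with $\lambda\in\R$. Then
$G_N(\varepsilon_Nx)=f_N(x)-\zeta_Nx^2$, where
\[
\zeta_N=\frac{s_N^2}{2\ell_N}\Big(\nu_N-\frac1\theta\Big)\longrightarrow
\zeta=\frac{\lambda\,\theta'(\beta_c)\,m_2^2}{2m_1^3}.
\]
In both cases $f(L)/L^2\to\infty$, so we can fix $L$ with $f(L)/L^2>\zeta+1$. For large $N$, the
monotonicity of $f_N(x)/x^2$ gives $f_N(x)-\zeta_Nx^2\ge x^2$ for $|x|\ge L$. Hence
Section~\ref{sec-final} applies, and the limit density is proportional to $\e^{\zeta x^2-f(x)}$.
\end{remark}

\begin{remark}[Limit law for $\tau=5$]\upshape
Let $w_i=c_w(N/i)^{1/4}$, and take instead $s_N=N^{3/4}(\log N)^{-1/4}$. The numbers
$\varepsilon_Nw_i=(c_w/\E[W_N])(i\log N)^{-1/4}$ tend to $0$ uniformly in $i$, and the sum of their
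fourth powers tends to $(3/4)^4$. So $f_N(x)\to(3x/4)^4/12$, and the rest of the proof is
unchanged. At $\beta_{c,N}$, the limit of $S_N/s_N$ thus has density proportional to
$\exp(-27x^4/1024)$.
\end{remark}

\section{Thermodynamic limit: proof of Theorem \ref{thm-limit}}\label{sec-limit}

Fix $\beta,B>0$. The existence, uniqueness and differentiability of $h$ were shown at the start of
Section~\ref{sec-state}, without using Theorem~\ref{thm-limit}. Put $M=\E[\tanh(hW+B)]$. By
Condition~\ref{cond-reg},
\[
G_N(u)/N\longrightarrow G(u)=\frac{m_1u^2}{2\theta}-\E[\log\cosh(uW+B)].
\]
The convergence is locally uniform, because the derivatives are locally bounded uniformly in $N$.
Also $G_N(u)/N\ge cu^2-C$ for some $c,C>0$. Since $G'=\Gamma$, and $G(-u)>G(u)$ for $u>0$, the point
$h$ is the unique minimizer of $G$. By Laplace's method, the probability measures
$\pi_N({\rm d}u)\propto\e^{-G_N(u)}\dint u$ converge weakly to the point mass at $h$.

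Under $\mu_u$, the variance of $S_N/N$ is at most $1/N$, and its mean tends to $\E[\tanh(uW+B)]$
locally uniformly in $u$. Lemma~\ref{lem-mix} therefore gives
\[
|M_N-M|\le\e^{2\max_\sigma|R_N|}\int_\R\mu_u\big(|S_N/N-M|\big)\,\pi_N({\rm d}u)\longrightarrow0.
\]
Finally, the GHS inequality \cite{GHS} states that for a measure \eqref{eq-P} with all
$J_{ij}\ge0$, the magnetization $M_N$ is concave in $B\ge0$. Derivatives of concave functions
converge to the derivative of their pointwise limit wherever the latter exists. Hence
$\chi_N\to\partial M/\partial B$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{BBE} Y. Barhoumi-Andr\'eani, M. Butzek and P. Eichelsbacher.
A surrogate by exchangeability approach to the Curie-Weiss model. arXiv:2305.06872.

\bibitem{DM} N. Deb and S. Mukherjee.
Fluctuations in mean-field Ising models. arXiv:2005.00710.

\bibitem{DGGHP} S. Dommers, C. Giardin\`a, C. Giberti, R. van der Hofstad and M.L. Prioriello.
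Ising critical behavior of inhomogeneous Curie-Weiss models and annealed random graphs.
{\em Comm. Math. Phys.} {\bf 348}, 221--263 (2016). arXiv:1509.07327.

\bibitem{DGH} S. Dommers, C. Giardin\`a and R. van der Hofstad.
Ising critical exponents on random trees and graphs.
{\em Comm. Math. Phys.} {\bf 328}, 355--395 (2014).

\bibitem{DKS} S. Dommers, C. K\"ulske and P. Schriever.
Continuous spin models on annealed generalized random graphs. arXiv:1610.08242.

\bibitem{DGM} S.N. Dorogovtsev, A.V. Goltsev and J.F.F. Mendes.
Ising model on networks with an arbitrary distribution of connections.
{\em Phys. Rev. E} {\bf 66}, 016104 (2002).

\bibitem{EN} R.S. Ellis and C.M. Newman.
Limit theorems for sums of dependent random variables occurring in statistical mechanics.
{\em Z. Wahrsch. Verw. Gebiete} {\bf 44}, 117--139 (1978).

\bibitem{GGHP} C. Giardin\`a, C. Giberti, R. van der Hofstad and M.L. Prioriello.
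Annealed central limit theorems for the Ising model on random graphs.
{\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 13}, 121--161 (2016).

\bibitem{GHS} R.B. Griffiths, C.A. Hurst and S. Sherman.
Concavity of magnetization of an Ising ferromagnet in a positive external field.
{\em J. Math. Phys.} {\bf 11}, 790--795 (1970).

\bibitem{JR} S. Janson and O. Riordan.
Susceptibility in inhomogeneous random graphs. arXiv:0905.0437.

\bibitem{LVVZ} M. Leone, A. V\'azquez, A. Vespignani and R. Zecchina.
Ferromagnetic ordering in graphs with arbitrary degree distribution.
{\em Eur. Phys. J. B} {\bf 28}, 191--197 (2002).

\bibitem{LST} T.M. Liggett, J.E. Steif and B. T\'oth.
Statistical mechanical systems on complete graphs, infinite exchangeability, finite extensions
and a discrete finite moment problem. {\em Ann. Probab.} {\bf 35}, 867--914 (2007).

\bibitem{Pap} F. Papangelou.
On the Gaussian fluctuations of the critical Curie-Weiss model in statistical mechanics.
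{\em Probab. Theory Related Fields} {\bf 83}, 265--278 (1989).

\bibitem{SG} B. Simon and R.B. Griffiths.
The $(\phi^4)_2$ field theory as a classical Ising model.
{\em Comm. Math. Phys.} {\bf 33}, 145--164 (1973).

\end{thebibliography}
}

\end{document}
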